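\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nb}[1]{\lVert #1\rVert_{\bullet}}

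\subjclass[2020]{Primary 37A55, 37B05; Secondary 46L55}
\keywords{Crossed products, intermediate subalgebras, rigid systems, Powers averaging, convergence groups, lattices}

\begin{document}
\title[Rigidity without strong proximality]{Reflecting crossed products; rigidity without strong proximality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A crossed product $C(X)\rtimes_r\Gamma$ is \emph{almost reflecting} if its canonical conditional expectation preserves every $C^*$-subalgebra containing $C^*_r(\Gamma)$. Amrutam, Glasner and Glasner proved this property for uniformly rigid flows of non-elementary convergence groups and of lattices in $\SL_d(\R)$, together with a von Neumann counterpart. Here the group must have no nontrivial finite normal subgroup. We give a short, elementary proof of their theorem. It treats the $C^*$ and von Neumann statements at once, and replaces boundary theory and the construction of strongly proximal sequences by one Cauchy--Schwarz estimate.
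\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $\Gamma$ is a countable group, and a \emph{flow} $(X,\Gamma)$ is an action of $\Gamma$ by homeomorphisms of a compact Hausdorff space. The flow is \emph{(uniformly) rigid} if some net in $\Gamma\setminus\{e\}$ tends uniformly to the identity map of $X$. A measure preserving action $(X,\cB,\mu,\Gamma)$ on a standard probability space is \emph{rigid} if some net $\{\gamma_i\}$ in $\Gamma\setminus\{e\}$ satisfies $\mu(\gamma_iA\triangle A)\to0$ for all $A\in\cB$.

An \emph{intermediate algebra} is a $C^*$-algebra, respectively a von Neumann algebra, $\cA$ with
\[
C^*_r(\Gamma)\subset\cA\subset C(X)\rtimes_r\Gamma,
\qquad\text{respectively}\qquad
L(\Gamma)\subset\cA\subset L^\infty(X,\mu)\rtimes\Gamma .
\]
Each factor $X\to Y$ provides one, and the problem is to decide whether there are others. Write $\E$ for the canonical conditional expectation onto $C(X)$ or $L^\infty(X,\mu)$.

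\begin{definition}[\cite{AGG}]
A system is \emph{reflecting} if all its intermediate algebras are crossed products of factors. It is \emph{almost reflecting} if they all satisfy $\E(\cA)\subset\cA$.
\end{definition}

This note gives a new proof of the main theorem of Amrutam, Glasner and Glasner \cite[Theorem~1.4]{AGG}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a non-elementary convergence group, or a lattice in $\SL_d(\R)$ with $d\ge2$, having no nontrivial finite normal subgroup. Then:
\begin{itemize}
\item all rigid flows $(X,\Gamma)$ are almost reflecting;
\item all rigid measure preserving systems $(X,\cB,\mu,\Gamma)$ are reflecting.
\end{itemize}
\end{theorem}

\begin{remark}
The condition on finite normal subgroups is not printed in \cite[Theorem~1.4]{AGG}. It is implicit there, as that paper is concerned with $C^*$-simple groups, and it is explicit in \cite[Theorem~5.2]{AGG}. It cannot be omitted: when it fails, as it does for $\SL_2(\Z)$, no infinite system is almost reflecting (Proposition~\ref{prop:finite}).
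\end{remark}

The idea is to approximate $\E(a)$ by an average of conjugates of $a$. The conjugating elements have to be close to $e$ in the \emph{induced topology} on $\Gamma$. This is the topology of pointwise convergence on $(C(X),\norm{\cdot}_\infty)$, or on $(L^\infty(X,\mu),\norm{\cdot}_2)$, and rigidity is used only to know that it is not discrete. We find these elements with the help of an auxiliary flow $(Z,\Gamma)$, which need not be continuous for the induced topology.

Write $g_n\to\infty$ if the sequence $\{g_n\}$ eventually leaves every finite subset of $\Gamma$. Say that $\{g_n\}$ \emph{collapses onto} a closed set $T\subset Z$ if, for every open $U\supset T$, we have $g_n(Z\setminus U)\subset U$ for all large $n$. An indexed family of sets has \emph{multiplicity at most $k$} if no point belongs to more than $k$ of them.

\begin{definition}\label{def:thin}
Let $\Gamma$ carry a group topology and let $(Z,\Gamma)$ be a flow. A collection $\cT$ of closed subsets of $Z$, stable under finite unions, is a \emph{thin family} if the following hold for every neighbourhood $V$ of $e$.
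\begin{enumerate}
\item[(T1)] For all finite $F,B\subset\Gamma\setminus\{e\}$ there is $v\in V$ with $vFv^{-1}\cap B=\emptyset$.
\item[(T2)] Every sequence $g_n\to\infty$ in $\Gamma$ has a subsequence that collapses onto a member of $\cT$.
\item[(T3)] For every $T\in\cT$ there are $k<\infty$ and $u_1,u_2,\ldots\in V$ such that the sets $u_jT$ have multiplicity at most $k$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:thin}
Consider a flow $(X,\Gamma)$ or a measure preserving system $(X,\cB,\mu,\Gamma)$, and give $\Gamma$ the induced topology. If some flow $(Z,\Gamma)$ has a thin family, then the system is almost reflecting. In the measure preserving case it is reflecting.
\end{theorem}

Theorem~\ref{thm:main} follows because, for \emph{any} non-discrete group topology, the finite sets form a thin family in the convergence case, and the finite unions of projective hyperplanes form one in the lattice case.

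\subsubsection*{Relation to other papers}
The proof in \cite{AGG} constructs a rigid sequence that contracts every probability measure on a $\Gamma$-boundary to a single point. For lattices this involves tameness, the enveloping semigroup, a double minimization of dimensions over all rigid sequences, and a passage to Grassmannians. Norm estimates are then obtained indirectly, by extending states to the crossed product of the boundary and using a version of Haagerup's characterization of $C^*$-simplicity \cite{Haa}. None of these steps is needed here. Collapsing onto a pair of hyperplanes is enough for us, and every unbounded sequence in $\SL_d(\R)$ does that along a subsequence. Beyond textbook facts, the only result we use without proof is Borel's density theorem, which is also used in \cite{AGG}.

The plan of averaging over elements that almost fix $\E(a)$ is taken from \cite{AGG}, which builds on \cite{Amr}. Lemma~\ref{lem:powers} is a form of Powers' estimate \cite{Pow}; see also \cite{HS} for crossed products, \cite{HP} for the splitting used in its proof, and \cite{BCH} for averaging in linear groups. Allowing bounded multiplicity, and obtaining it from hyperplanes in general position, are ideas found in Ozawa's work on property $\mathrm{P}_{\mathrm{PHP}}$ \cite{Oza}, which was extended by Vigdorovich \cite{Vig}. Limits of normalized matrices go back to Furstenberg \cite{Fur}, and Lemma~\ref{lem:neumann} adapts Neumann's separation lemma \cite{Neu}. What we add is the observation that these tools work inside any identity neighbourhood, and need no proximality, once they are applied to the conjugates $v_ntv_n^{-1}$ rather than to the elements $v_n$.

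Amrutam, Klisse and Pagliero \cite{AKP} recently obtained the almost reflecting property for inner $C^*$-selfless groups, assuming that a family witnessing selflessness acts asymptotically trivially. For measure preserving actions that are compact or weakly compact, see \cite{CD,JS} and \cite{CF}.

\subsubsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:avg} contains the norm estimate, and Section~\ref{sec:thin} derives Theorem~\ref{thm:thin} from it. The two cases of Theorem~\ref{thm:main} are completed in Sections~\ref{sec:conv} and~\ref{sec:lat}. Section~\ref{sec:ex}, which is not part of the proof, explains the need for the hypotheses on $\Gamma$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Crossed products}\label{subsec:cp}
Let $\cD$ stand for $C(X)$ or $L^\infty(X,\mu)$, and let $\cM$ be the corresponding reduced or von Neumann crossed product. Represent $\cD$ faithfully on a Hilbert space $\cH$, with $\cH=L^2(X,\mu)$ in the second case. Then $\cM$ is generated on $\ell^2(\Gamma,\cH)$ by the operators
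\[
(f\xi)(h)=(h^{-1}.f)\,\xi(h),\qquad (\lambda_s\xi)(h)=\xi(s^{-1}h)\qquad(f\in\cD,\ s\in\Gamma).
\]
We have $\lambda_sf\lambda_s^*=s.f$, $\E(f)=f$, and $\E(f\lambda_t)=0$ for $t\ne e$.

Let $\nb{\cdot}$ be the operator norm in the $C^*$ case. In the von Neumann case let it be the $2$-norm of the faithful normal trace $\mu\circ\E$. In both cases:
\begin{itemize}
\item $\nb{x}\le\norm{x}$, $\ \nb{\lambda_sx\lambda_s^*}=\nb{x}$ and $\nb{\E(x)}\le\nb{x}$;
\item the finite sums $\sum_tf_t\lambda_t$ are $\nb{\cdot}$-dense in $\cM$;
\item every intermediate algebra is $\nb{\cdot}$-closed in $\cM$.
\end{itemize}
In the von Neumann case the second point holds because each $x\in\cM$ is the $2$-norm sum of its Fourier series $\sum_t\E(x\lambda_t^*)\lambda_t$. The third holds because a von Neumann subalgebra is the range of a trace preserving conditional expectation, which contracts the $2$-norm. See \cite{BO} for this background.

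\subsection{The induced topology}
This is the weakest topology on $\Gamma$ for which all the maps $s\mapsto s.f\in(\cD,\nb{\cdot})$ are continuous. Since $\Gamma$ acts by isometries, it is a group topology; we do not require group topologies to be Hausdorff. A net witnessing rigidity converges to $e$ in it, by uniform continuity in the topological case and by density of simple functions in the measurable case. So \emph{the topology induced by a rigid system is not discrete}.

\section{An averaging estimate}\label{sec:avg}

\begin{lem}\label{lem:powers}
Let $\Gamma$ act on a nonempty set $Z$. Suppose that $U_1,\dots,U_m\subset Z$ have multiplicity at most $k$, and that $g_1,\dots,g_m\in\Gamma$ satisfy $g_j(Z\setminus U_j)\subset U_j$. Then for all $f_1,\dots,f_m\in\cD$,
\[
\Bigl\lVert\frac1m\sum_{j=1}^mf_j\lambda_{g_j}\Bigr\rVert\le2\sqrt{\frac km}\,\max_j\norm{f_j}.
\]
\end{lem}

\begin{proof}
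We may assume $\norm{f_j}\le1$ for all $j$. Fix $z\in Z$ and let $P_j$ be the projection of $\ell^2(\Gamma,\cH)$ onto the functions supported in $\{h: hz\in U_j\}$. Then $\sum_jP_j\le k$. The contraction $x_j=f_j\lambda_{g_j}$ maps the range of $1-P_j$ into that of $P_j$, so $x_j=x_jP_j+P_jx_j(1-P_j)$. For unit vectors $\xi,\eta$, the Cauchy--Schwarz inequality now gives
\[
\sum_{j=1}^m|\langle x_j\xi,\eta\rangle|\le\sum_{j=1}^m\bigl(\norm{P_j\xi}+\norm{P_j\eta}\bigr)\le2\sqrt{km}.\qedhere
\]
\end{proof}

\section{Thin families}\label{sec:thin}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $\cA$ be an intermediate algebra, $a\in\cA$, $f=\E(a)$ and $\epsilon>0$. Since $\E(a-f)=0$, there are a finite set $F\subset\Gamma\setminus\{e\}$ and a sum $b=\sum_{t\in F}f_t\lambda_t$ with $\nb{a-f-b}<\epsilon$. We apply Definition~\ref{def:thin} to the neighbourhood
\[
V=\{s\in\Gamma:\nb{s.f-f}<\epsilon\}.
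\]

By (T1) there are $v_n\in V$ with $v_ntv_n^{-1}\to\infty$ for every $t\in F$. Use (T2) once for each $t\in F$, passing to a subsequence each time, and take the union of the resulting sets. This gives one $T\in\cT$ onto which all the sequences $\{v_ntv_n^{-1}\}$, $t\in F$, collapse. Take $k$ and $u_1,u_2,\ldots\in V$ as in (T3), and fix $m$ with
\[
2\sqrt{k/m}\,\sum_{t\in F}\norm{f_t}<\epsilon .
\]

Any $k+1$ of the sets $u_1T,\dots,u_mT$ have empty intersection, and $T$ is the intersection of its closed neighbourhoods. By compactness there is an open $U\supset T$ such that $u_1U,\dots,u_mU$ still have multiplicity at most $k$. Fix $n$ so large that $v_ntv_n^{-1}(Z\setminus U)\subset U$ for all $t\in F$, and put $s_j=u_jv_n$. Then
\[
\nb{s_j.f-f}<2\epsilon\qquad\text{and}\qquad s_jts_j^{-1}(Z\setminus u_jU)\subset u_jU\quad(t\in F).
\]
Set $\Phi(x)=\frac1m\sum_{j=1}^m\lambda_{s_j}x\lambda_{s_j}^*$. Applying Lemma~\ref{lem:powers} to each
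$\Phi(f_t\lambda_t)=\frac1m\sum_j(s_j.f_t)\lambda_{s_jts_j^{-1}}$, we get $\norm{\Phi(b)}<\epsilon$. Hence
\[
\nb{\Phi(a)-f}\le\nb{\Phi(a-f-b)}+\norm{\Phi(b)}+\nb{\Phi(f)-f}<4\epsilon .
\]
As $\Phi(a)\in\cA$ and $\cA$ is closed, $f\in\cA$. Thus $\E(\cA)\subset\cA$.

In the measure preserving case we finish in the usual way (cf.\ \cite{Suz}). The algebra $\cA\cap L^\infty(X,\mu)$ is $\Gamma$-invariant, so it equals $L^\infty(Y)$ for a factor $Y$, and $L^\infty(Y)\rtimes\Gamma\subset\cA$. Conversely, the Fourier coefficients $\E(a\lambda_t^*)$ of any $a\in\cA$ lie in $\E(\cA)\subset L^\infty(Y)$. Since $L^\infty(Y)\rtimes\Gamma$ is $2$-norm closed in $\cM$, it contains $a$.
\end{proof}

\section{Convergence groups}\label{sec:conv}

A flow $(Z,\Gamma)$ is a \emph{convergence action} if every sequence tending to infinity in $\Gamma$ has a subsequence $\{\gamma_n\}$ with an attracting point $a\in Z$ and a repelling point $r\in Z$, possibly equal. This means that for all open sets $A\ni a$ and $R\ni r$ we eventually have
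\begin{equation}\label{eq:conv}
\gamma_n(Z\setminus R)\subset A,\qquad\text{equivalently}\qquad\gamma_n^{-1}(Z\setminus A)\subset R .
\end{equation}
The condition is equivalent to properness of the action on distinct triples \cite[Section~1]{Bow}. (For non-metrizable $Z$ the equivalence requires nets and subnets in place of sequences and subsequences. With the same reading of (T2), all our arguments apply unchanged.) As usual, $\Gamma$ is a \emph{non-elementary convergence group} if it is infinite and has a convergence action with no invariant set of one or two points.

We need a separation lemma. For the indiscrete topology it is Neumann's lemma \cite{Neu}.

\begin{lem}\label{lem:neumann}
Let $\Gamma$ carry a group topology and act on a set $\Omega$. Suppose that $V\omega$ is infinite for every $\omega\in\Omega$ and every neighbourhood $V$ of $e$. Then for all finite $A,B\subset\Omega$, every such $V$ contains an element $v$ with $vA\cap B=\emptyset$.
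\end{lem}

\begin{proof}
We induct on $|A|$, the empty case being trivial. Write $A=A'\sqcup\{\omega\}$ and take a neighbourhood $W$ of $e$ with $WW\subset V$. Choose a finite $S\subset W$ containing $e$ and, for each $b\in B$, an element that moves $b$ out of $B$. By induction there is $w\in W$ with $wA'\cap S^{-1}B=\emptyset$. Some $s\in S$ satisfies $sw\omega\notin B$, and we take $v=sw$.
\end{proof}

\begin{theorem}\label{thm:conv}
Let $(Z,\Gamma)$ be a non-elementary convergence action, where $\Gamma$ has no nontrivial finite normal subgroup. For every non-discrete group topology on $\Gamma$, the finite subsets of $Z$ form a thin family.
\end{theorem}

\begin{proof}
Condition (T2) is \eqref{eq:conv}, with $T=\{a,r\}$. It also follows from \eqref{eq:conv} that only finitely many elements fix three given points. So the kernel of the action on any orbit is finite, hence trivial. Thus $\Gamma$ acts faithfully on every orbit, and all orbits are infinite.

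Neighbourhoods of $e$ are infinite as well. Otherwise the intersection of all of them would be both a neighbourhood and a finite normal subgroup, and the topology would be discrete. Fix a neighbourhood $V$ of $e$, enumerate $\Gamma=\{h_1,h_2,\dots\}$, and choose distinct elements $\gamma_n\in\bigcap_{i\le n}h_i^{-1}Vh_i$. Pass to a subsequence satisfying \eqref{eq:conv}. For every $g\in\Gamma$, the sequence $\gamma_n^g=g\gamma_ng^{-1}$ then lies eventually in $V$, and has attracting point $ga$ and repelling point $gr$.

(T3). Let $T,B\subset Z$ be finite. Lemma~\ref{lem:neumann}, for the indiscrete topology, gives $g\in\Gamma$ with $ga,gr\notin T\cup B$. Then $\gamma_n^gz\to ga\notin B$ for every $z\in T$. So for large $n$ the element $u=\gamma_n^g\in V$ satisfies $uT\cap B=\emptyset$. Taking for $B$ the union of the translates already chosen, we obtain pairwise disjoint sets $u_1T,u_2T,\dots$ with $u_j\in V$.

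(T1). Let $t\ne e$, and choose $g$ with $tgr\ne gr$. For every $z\ne ga$ we have $t(\gamma_n^g)^{-1}z\to tgr\ne gr$, and therefore $\gamma_n^g\,t\,(\gamma_n^g)^{-1}z\to ga$. No sequence drawn from a finite set of bijections can do this, so $\{vtv^{-1}:v\in V\}$ is infinite. As $V$ and $t$ were arbitrary, Lemma~\ref{lem:neumann} applies to the conjugation action on $\Gamma\setminus\{e\}$ and gives (T1).
\end{proof}

\section{Lattices in \texorpdfstring{$\SL_d(\R)$}{SL(d,R)}}\label{sec:lat}

Let $G=\SL_d(\R)$ with $d\ge2$, acting on the projective space $Z=\bP^{d-1}(\R)$. Let $\Gamma<G$ be a lattice with no nontrivial finite normal subgroup. In particular no element of $\Gamma\setminus\{e\}$ is central in $G$. We use three classical facts.
\begin{itemize}
\item Zariski closed subsets of $G$ satisfy the descending chain condition, and $G$ is not a finite union of proper ones.
\item Every proper normal subgroup of $G$ is central.
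\item Every lattice in $G$ is Zariski dense (Borel's density theorem \cite{Bor}).
\end{itemize}

\begin{lem}\label{lem:dense}
For a non-discrete group topology on $\Gamma$, every neighbourhood $V$ of $e$ is Zariski dense in $G$. Hence $V$ is not covered by finitely many proper Zariski closed subsets of $G$.
\end{lem}

\begin{proof}
Bars denote Zariski closures. Choose a neighbourhood $W$ of $e$ for which $H=\overline W$ is minimal. Every neighbourhood $V$ of $e$ then satisfies $H=\overline{V\cap W}\subset\overline V$, so it suffices to show $H=G$.

Taking $V$ with $VV^{-1}\subset W$ gives $HH^{-1}\subset\overline{VV^{-1}}\subset H$, so $H$ is a subgroup. Taking $V=g^{-1}Wg$ gives $gHg^{-1}\subset H$ for all $g\in\Gamma$. This is a Zariski closed condition on $g$, so it holds for all $g\in G$. Thus $H$ is normal. It contains $W\ne\{e\}$, so it is not central, and $H=G$.
\end{proof}

\begin{theorem}\label{thm:lat}
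For every non-discrete group topology on $\Gamma$, the finite unions of hyperplanes in $\bP^{d-1}(\R)$ form a thin family.
\end{theorem}

\begin{proof}
(T1). For $t\in F$ and $t'\in B$, the Zariski closed set $\{g\in G:gtg^{-1}=t'\}$ is proper, because $t$ is not central. By Lemma~\ref{lem:dense} some $v\in V$ avoids all these sets.

(T2). If $g_n\to\infty$, then $\norm{g_n}\to\infty$, since $\Gamma$ is a discrete subgroup of the Lie group $G$. Along a subsequence, $g_n/\norm{g_n}$ converges to a matrix $p$ with $\norm p=1$ and $\det p=\lim\norm{g_n}^{-d}=0$. Let $T$ be the union of two hyperplanes, one containing the kernel of $p$ and the other its image. If $U\supset T$ is open, then $\norm{px}$ is bounded below on the unit vectors $x$ representing points of the compact set $Z\setminus U$. So on this set $g_n$ converges uniformly to the map $[x]\mapsto[px]$, whose values lie in $T$. Hence $g_n(Z\setminus U)\subset U$ for large $n$.

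(T3). Let $T=L_1\cup\dots\cup L_q$, where $L_i$ is the hyperplane defined by a linear form $\varphi_i\ne0$. Choose $u_1,u_2,\ldots\in V$ successively so that, for each $i$, the form $\varphi_i\circ u_j^{-1}$ lies in no subspace spanned by at most $d-1$ of the forms $\varphi_i\circ u_l^{-1}$ with $l<j$. Since $G$ is transitive on nonzero forms, each step excludes finitely many proper Zariski closed sets, so Lemma~\ref{lem:dense} allows the choice. For fixed $i$, any $d$ of the forms $\varphi_i\circ u_j^{-1}$ are then linearly independent, so no point lies on $d$ of the hyperplanes $u_jL_i$. The sets $u_jT$ therefore have multiplicity at most $q(d-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A rigid system induces a non-discrete group topology on $\Gamma$. Theorem~\ref{thm:conv} or Theorem~\ref{thm:lat} supplies a thin family, and Theorem~\ref{thm:thin} gives both conclusions.
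\end{proof}

\begin{remark}
Finite covolume was used only to get Zariski density. With the quotient Zariski topology, the same proof applies to every discrete Zariski dense subgroup of $\PSL_d(\R)$.
\end{remark}

\section{Systems that are not almost reflecting}\label{sec:ex}

Both constructions below follow the principle of \cite{AGG2} that ideals of the group algebra give rise to intermediate algebras.

\begin{prop}\label{prop:finite}
Suppose that $\Gamma$ has a finite normal subgroup $K\ne\{e\}$. Then no flow or measure preserving system with $\dim\cD=\infty$ is almost reflecting.
\end{prop}

\begin{proof}
There is a non-constant $K$-invariant $f\in\cD$. Otherwise, for every $h\in\cD$, the polynomial $\prod_{s\in K}(x-s.h)$ would have constant coefficients. Then every $h$ would take at most $|K|$ values, forcing $\dim\cD\le|K|$.

Let $\cN$ be $C^*_r(\Gamma)$ or $L(\Gamma)$. The projection $p=|K|^{-1}\sum_{s\in K}\lambda_s$ is central in $\cN$, so $\cA=p\cM p\oplus(1-p)\cN$ is an intermediate algebra. It contains $fp=pfp$, and $\E(fp)=f/|K|$. If $f$ were in $\cA$, then $(1-p)f$ would be in $\cN$, and its expectation $(1-|K|^{-1})f$ would be constant. So $\E(\cA)\not\subset\cA$.
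\end{proof}

This applies, for instance, to the action of $\SL_2(\Z)$ on its profinite completion, which is rigid both as a flow and for the Haar measure.

\begin{example}
In the definition of a non-elementary action, invariant pairs must be excluded along with the fixed points mentioned in \cite[Section~5]{AGG}. The infinite dihedral group $\Gamma$ has no nontrivial finite normal subgroup, and its convergence action on $\Z\cup\{\pm\infty\}$ has no fixed point. It acts rigidly on the circle through an irrational rotation $s$ and a reflection. By amenability, $C(S^1)\rtimes_r\Gamma$ is represented on $L^2(S^1)$. The elements whose image commutes with the projection onto the constants form an intermediate algebra. For non-constant $f\in C(S^1)$, this algebra contains $a=(1-\lambda_s)f(1-\lambda_s)$ but not $\E(a)=f$.
\end{example}

\end{document}
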